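\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\textbf{Invariant planes and the Pfaffian correlations of the\\[4pt] Gaussian real generalised eigenvalue problem}}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A,B$ be independent $N\times N$ real Gaussian matrices. Forrester and Mays showed that the real and complex solutions of $\det(B-\lambda A)=0$ form a Pfaffian point process, and computed its kernel. We give a short proof, for even and odd $N$ together, which uses neither the joint eigenvalue density nor skew-orthogonal polynomials. Counted with signs, the real invariant planes of $A^{-1}B$ always number $\lfloor N/2\rfloor$, and this reduces the generalised partition function to blocks of size one and two. The kernel is then identified from the order of vanishing of a correlation between the signs of two determinants.
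\end{abstract}

\section{Introduction}

This paper concerns the roots of $\det(B-\lambda A)=0$, where $A,B$ are $N\times N$ matrices whose entries are independent standard real Gaussians. We call $(A,B)$ a Gaussian pair of size $N$. The roots are the eigenvalues of $A^{-1}B$, a matrix of the real spherical ensemble. They are almost surely distinct, and are either real or occur in conjugate pairs. Edelman, Kostlan and Shub \cite{EKS} found that the mean number of real roots is
\[
E_N=\pi c_N,\qquad c_N:=\frac{\Gamma((N+1)/2)}{\sqrt{\pi}\,\Gamma(N/2)}.
\]
Forrester and Mays \cite{FM} went on to express every correlation function, for any mixture of real and complex eigenvalues, as an explicit Pfaffian. Our purpose is to give a simpler proof of their theorem.

The result is shortest in the variable $\phi$ defined by $\lambda=\tan\phi$. Keeping one member of each conjugate pair, the eigenvalues almost surely correspond to points $\phi_j$ of $H=H_r\cup H_c$, where
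\[
H_r=(-\pi/2,\pi/2),\qquad H_c=\{z:\ |\re z|<\pi/2,\ \im z>0\}.
\]
We integrate with respect to length on $H_r$ and area on $H_c$. For a bounded measurable function $u$ on $H$, the generalised partition function is $Z_N[u]=\E\prod_j u(\phi_j)$. The correlation functions are the symmetric functions $\rho_n$ determined almost everywhere by
\begin{equation}\label{defrho}
Z_N[1+f]=\sum_{n\ge0}\frac1{n!}\int_{H^n}\rho_n(\phi_1,\dots,\phi_n)\prod_{j=1}^nf(\phi_j)\,d\phi_j .
\end{equation}
The restriction of $\rho_{k_1+k_2}$ to $H_r^{k_1}\times H_c^{k_2}$ is written $\rho_{(k_1,k_2)}$. Put
\begin{equation}\label{SDI}
S(t)=c_N\cos^{N-1}t,\qquad D(t)=-\tfrac12S'(t),\qquad I(t)=2\int_0^tS(s)\,ds-\sgn t,
\end{equation}
with $\sgn0=0$, and
\begin{equation}\label{g}
g(z)=2i\,\frac{J(\sinh(2\im z))}{J(0)},\qquad J(s)=\int_s^\infty\frac{dt}{(1+t^2)^{N/2+1}} .
\end{equation}
In Theorem \ref{main} we prove that, for every $N$,
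\begin{equation}\label{rho}
\rho_{(k_1,k_2)}(\mathbf x,\mathbf z)=\prod_{l=1}^{k_2}g(z_l)\;
\Pf\begin{bmatrix}K_{r,r}(x_j,x_k)&K_{r,c}(x_j,z_m)\\ -K_{r,c}(x_k,z_l)^T&K_{c,c}(z_l,z_m)\end{bmatrix}_{\substack{j,k=1,\dots,k_1\\ l,m=1,\dots,k_2}},
\end{equation}
where
\begin{gather}
K_{r,r}(x,y)=\begin{bmatrix}D(y-x)&S(y-x)\\-S(y-x)&I(y-x)\end{bmatrix},\qquad
K_{r,c}(x,z)=\begin{bmatrix}D(z-x)&D(\bar z-x)\\-S(z-x)&-S(\bar z-x)\end{bmatrix},\nonumber\\
K_{c,c}(z,z')=\begin{bmatrix}D(z'-z)&D(\bar z'-z)\\D(z'-\bar z)&D(\bar z'-\bar z)\end{bmatrix}.\label{K}
\end{gather}
In the variable $w=e^{2i\phi}$ this is the content of Theorems 4.1 and 4.2 of \cite{FM}, together with the summed kernel of their Proposition 4.3. The translation is made in Section \ref{disk}.

The proof in \cite{FM} (see also \cite{Ma}) begins with the density of $A^{-1}B$. The real Schur decomposition, Edelman's Jacobian \cite{Ed} and a sequence of Selberg integrals then give the joint eigenvalue density for each possible number of real eigenvalues. The remaining steps are carried out separately for even and odd $N$. They are an integration over alternate variables, the construction of skew-orthogonal polynomials, an appeal to the general theory of \cite{BS,Si}, and the summation of the kernel.

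Parts of this route have been shortened by others, and we use their ideas. For the real Ginibre ensemble, Sommers and Wieczorek \cite{SW} treat real and conjugate pairs of eigenvalues through a single $2\times2$ calculation. They also use anticommuting variables and Wick's formula, with one extra variable when $N$ is odd. They still pass through the joint density and alternate variables, and they read off the kernel from the previously known one-point densities. For the spherical ensemble with $N$ even, Hahn, Kieburg, Gat and Guhr \cite{HKGG} derive the joint density in $2\times2$ block form, apply a version of de Bruijn's formula \cite{dB}, and obtain the function $D$ from an average of two characteristic polynomials. Signs of determinants were used by Tribe and Zaboronski \cite{TZ} to derive the limiting law of the real Ginibre eigenvalues on the real axis. Splitting off an invariant line or plane goes back to \cite{EKS,Ed}.

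To these ideas we add two, which we have not found in this setting. The first is to count invariant planes with the sign of the Jacobian of that splitting. The count is deterministic (Lemma \ref{count}), so one change of variables gives a recursion for the partition function (Proposition \ref{rec}). This replaces both the joint density and its integration. The second is that the kernel consists of derivatives of the correlation between $\sgn\det A$ and $\sgn\det(A\cos t+B\sin t)$. This correlation vanishes to order $N$ at $t=\pi/2$, which leaves only one possibility for it (Proposition \ref{kernel}). No skew form has to be evaluated or inverted, and $c_N$ comes out of the argument. The only tools we quote are the area formula, the normal form of a skew form, and the orthogonality of Hermite polynomials.

Section 2 contains the change of variables and the signed count, Section 3 the partition function, and Section 4 the correlations.

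\section{Invariant planes}

\subsection{Change of variables}

The spectrum of a pair $(A,B)$ is the set of eigenvalues of $A^{-1}B$. For finite sets of complex numbers write
\[
R(\Lambda',\Lambda'')=\prod_{\lambda\in\Lambda'}\prod_{\mu\in\Lambda''}(\mu-\lambda).
\]
Throughout, $\sum_{\Lambda'}$ runs over the two-element subsets $\Lambda'$ of a spectrum $\Lambda$ that are closed under conjugation, and $\Lambda''=\Lambda\setminus\Lambda'$. These subsets label the real invariant planes of $A^{-1}B$.

\begin{lemma}\label{split}
Let $M\ge3$. Let $(A,B)$, $(A_1,B_1)$, $(A_2,B_2)$ be independent Gaussian pairs of sizes $M$, $2$, $M-2$, with spectra $\Lambda,\Lambda_1,\Lambda_2$. There is a constant $C_M>0$ such that
\[
\E\sum_{\Lambda'}F(|\det A|,\Lambda',\Lambda'')
=C_M\,\E\Big[|\det A_1|^{M-2}|\det A_2|^2\,|R(\Lambda_1,\Lambda_2)|\,F(|\det A_1\det A_2|,\Lambda_1,\Lambda_2)\Big]
\]
for every measurable $F$ for which the left side converges absolutely.
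\end{lemma}

\noindent\textit{Proof:} Consider the manifold of quadruples $(U,V,A,B)$ in which $U,V$ are planes in $\R^M$ and $A,B$ both map $U$ into $V$. Give it the rotation invariant measure in $(U,V)$, times Lebesgue measure on the linear space of admissible $(A,B)$. Its dimension is $2M^2$. The preimages of a generic pair under the projection to $(A,B)$ correspond to the invariant planes $U$ of $A^{-1}B$, with $V=AU$, and so to the sets $\Lambda'$. By the area formula, the left side is therefore the integral over this manifold of $F$, times the Gaussian density, times the absolute Jacobian of the projection.

All three factors are invariant under independent rotations of the source and target of $A,B$. So we may take $U=V=\R^2\times\{0\}$, in which case
\[
A=\begin{bmatrix}A_1&*\\0&A_2\end{bmatrix},\qquad B=\begin{bmatrix}B_1&*\\0&B_2\end{bmatrix},\qquad \Lambda'=\Lambda_1,\quad\Lambda''=\Lambda_2 .
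\]
Nearby planes $U,V$ are the graphs of $(M-2)\times2$ matrices $P,Q$. Use these, with the diagonal and upper right blocks of $A$ and $B$, as local coordinates. To first order the two lower left blocks are $QA_1-A_2P$ and $QB_1-B_2P$, so the Jacobian is the determinant of
\[
(P,Q)\mapsto(QA_1-A_2P,\ QB_1-B_2P).
\]
Passing to the variables $A_2P$ and $QA_1$ gives the factor $|\det A_1|^{M-2}|\det A_2|^2$. Eliminating one of these variables leaves the map $X\mapsto XA_1^{-1}B_1-B_2A_2^{-1}X$. Its eigenvalues are $\lambda-\mu$ with $\lambda\in\Lambda_1$, $\mu\in\Lambda_2$, so it contributes $|R(\Lambda_1,\Lambda_2)|$. Finally, the Gaussian density factorises over the blocks, and the starred blocks and $(U,V)$ integrate to a constant.\hfill$\Box$

\subsection{Signed count}

\begin{lemma}\label{count}
If $\Lambda$ is a set of $M$ complex numbers closed under conjugation, then
\[
\sum_{\Lambda'}\sgn R(\Lambda',\Lambda'')=\lfloor M/2\rfloor .
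\]
\end{lemma}

\noindent\textit{Proof:} Let $\lambda_1<\dots<\lambda_k$ be the real elements. Each of the $(M-k)/2$ non-real pairs $\Lambda'=\{\lambda,\bar\lambda\}$ has $R=\prod_{\mu\in\Lambda''}|\mu-\lambda|^2>0$. For $\Lambda'=\{\lambda_i,\lambda_j\}$ with $i<j$, each real element between the two changes the sign once, so $\sgn R=(-1)^{j-i-1}$. The sum over $i<j$ is $1$ for even $j$ and $0$ for odd $j$. The total is $(M-k)/2+\lfloor k/2\rfloor=\lfloor M/2\rfloor$.\hfill$\Box$

\section{Generalised partition function}

\subsection{Recursion in the matrix size}

Fix $N$, and work in the complex exterior algebra with anticommuting generators $e_1,\dots,e_N$. For a set $\Lambda=\{\lambda_1,\dots,\lambda_M\}$ with $1\le M\le N$, put
\[
W(\Lambda)=\frac{v(\lambda_1)\cdots v(\lambda_M)}{\prod_{j<k}(\lambda_k-\lambda_j)},\qquad v(\lambda)=\sum_{j=1}^N\lambda^{j-1}e_j .
\]
This does not depend on the ordering of $\Lambda$, and
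\begin{equation}\label{WW}
W(\Lambda')W(\Lambda'')=R(\Lambda',\Lambda'')\,W(\Lambda'\cup\Lambda'').
\end{equation}
For a Gaussian pair of size $M$ with spectrum $\Lambda$, let $u(\Lambda)=\prod_ju(\phi_j)$ be the product over the corresponding points of $H$, and define
\[
\Psi_M[u]=\E\big[|\det A|^{N-M}u(\Lambda)W(\Lambda)\big].
\]
The coefficients of $W$ are symmetric polynomials of degree at most $N-M$ in each eigenvalue. Hence $(\det A)^{N-M}W(\Lambda)$ is a polynomial in the entries of $A,B$, and the average converges absolutely. For $M=N$ the Vandermonde determinant gives
\begin{equation}\label{top}
\Psi_N[u]=Z_N[u]\,e_1\cdots e_N .
\end{equation}

\begin{proposition}\label{rec}
For $3\le M\le N$ we have $\lfloor M/2\rfloor\,\Psi_M[u]=C_M\,\Psi_2[u]\,\Psi_{M-2}[u]$.
\end{proposition}

\noindent\textit{Proof:} Apply Lemma \ref{split}, coefficient by coefficient, to
\[
F=\sgn R(\Lambda',\Lambda'')\,|\det A|^{N-M}u(\Lambda)W(\Lambda),\qquad\Lambda=\Lambda'\cup\Lambda''.
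\]
By Lemma \ref{count} the left side is $\lfloor M/2\rfloor\Psi_M[u]$. On the right side $|R|\sgn R=R$, so by (\ref{WW}) the quantity averaged is
\[
|\det A_1|^{N-2}u(\Lambda_1)W(\Lambda_1)\cdot|\det A_2|^{N-M+2}u(\Lambda_2)W(\Lambda_2).
\]
The two factors are independent.\hfill$\Box$

\subsection{Blocks of size one and two}

Introduce the entire function
\begin{equation}\label{a}
a(\phi)=\cos^{N-1}\phi\;v(\tan\phi)=\sum_{j=1}^N\cos^{N-j}\phi\,\sin^{j-1}\phi\;e_j ,
\end{equation}
and, with $x,y$ ranging over $H_r$,
\[
\nu[u]=\int u(x)a(x)\,dx,\qquad
\omega[u]=\iint_{x<y}u(x)u(y)a(x)a(y)\,dx\,dy+\int_{H_c}u(z)g(z)a(z)a(\bar z)\,d^2z .
\]

\begin{proposition}\label{blocks}
Up to positive constants independent of $u$, $\Psi_1[u]$ equals $\nu[u]$ and, for $N\ge2$, $\Psi_2[u]$ equals $\omega[u]$.
\end{proposition}

\noindent\textit{Proof:} In size one, $(A,B)=\pm r(\cos x,\sin x)$ with $x$ uniform on $H_r$ and independent of $r$. This gives the first claim.

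In size two, put $B=AY$. Under the weight $|\det A|^{N-2}$ the density of $Y$ is proportional to
\[
\int|\det A|^Ne^{-\frac12\Tr A(\1+YY^T)A^T}dA\ \propto\ \det(\1+YY^T)^{-N/2-1},
\]
by the substitution $A\mapsto A(\1+YY^T)^{-1/2}$. Let $\lambda_1,\lambda_2$ be the eigenvalues of $Y$, and write
\[
Y=\begin{bmatrix}s_1/2+p&q+r\\q-r&s_1/2-p\end{bmatrix},\qquad s_2:=\det Y=s_1^2/4+r^2-p^2-q^2 .
\]
Then $\det(\1+YY^T)=(1+\lambda_1^2)(1+\lambda_2^2)+4r^2$. Integrating over the polar angle of $(p,q)$ turns $dp\,dq$ into $\pi\,ds_2$, subject to $r^2\ge s_2-s_1^2/4$, that is, $|r|\ge|\im\lambda_1|$. So the density of $(s_1,s_2)$ is proportional to
\[
\int_{|\im\lambda_1|}^\infty\frac{2\,dr}{\big((1+\lambda_1^2)(1+\lambda_2^2)+4r^2\big)^{N/2+1}}
=\kappa^{N+1}J\big(\sinh(2|\im\phi_1|)\big).
\]
Here $\lambda_j=\tan\phi_j$ with $|\re\phi_j|<\pi/2$, and $\kappa=\cos\phi_1\cos\phi_2>0$. We have substituted $t=2\kappa r$, and used $(1+\lambda_1^2)(1+\lambda_2^2)=\kappa^{-2}$ and $2\kappa\im\lambda_1=\sinh(2\im\phi_1)$. Moreover
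\[
\frac{ds_1\,ds_2}{\lambda_2-\lambda_1}=
\begin{cases}\kappa^{-2}\,dx\,dy,&(\phi_1,\phi_2)=(x,y)\text{ real},\ x<y,\\
2i\,\kappa^{-2}\,d^2z,&(\phi_1,\phi_2)=(z,\bar z),\ z\in H_c .\end{cases}
\]
Since $\kappa^{N-1}v(\lambda_1)v(\lambda_2)=a(\phi_1)a(\phi_2)$, the average of $u(\Lambda)W(\Lambda)$ is proportional to $J(0)\,\omega[u]$.\hfill$\Box$

\medskip
For odd $N$ adjoin one more generator $e_*=e_{N+1}$, and for even $N$ set $e_*=0$. The number of generators is now even in both cases. Let $[\alpha]$ denote the coefficient in $\alpha$ of the ordered product of all of them, and put
\[
\Omega[u]=\omega[u]+\nu[u]\,e_* .
\]

\begin{corollary}\label{Z}
We have $[e^{\Omega[1]}]\ne0$ and $Z_N[u]=[e^{\Omega[u]}]/[e^{\Omega[1]}]$.
\end{corollary}

\noindent\textit{Proof:} By Propositions \ref{rec} and \ref{blocks}, $\Psi_N[u]$ is a constant times $\omega[u]^{N/2}$ for even $N$, and a constant times $\omega[u]^{(N-1)/2}\nu[u]$ for odd $N$. So (\ref{top}) gives $Z_N[u]=C\,[e^{\Omega[u]}]$ with $C$ independent of $u$. Now use $Z_N[1]=1$.\hfill$\Box$

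\section{Correlation functions}

\begin{theorem}[Forrester and Mays]\label{main}
For all $N\ge1$ and $k_1,k_2\ge0$, the correlation function $\rho_{(k_1,k_2)}$ of a Gaussian pair of size $N$ is given by (\ref{rho}) and (\ref{K}).
\end{theorem}

We first obtain a Pfaffian with unevaluated entries, and then identify the entries.

\subsection{Pfaffian structure}

Define $\langle\alpha\rangle=[\alpha\,e^{\Omega[1]}]/[e^{\Omega[1]}]$. Elements of even degree commute, so Corollary \ref{Z} reads
\begin{equation}\label{Zbr}
Z_N[u]=\big\langle e^{\Omega[u]-\Omega[1]}\big\rangle .
\end{equation}
For elements $v_j$ of degree one we have Wick's formula
\begin{equation}\label{wick}
\langle v_1\cdots v_{2n}\rangle=\Pf\big[\langle v_jv_k\rangle\big]_{j,k=1,\dots,2n}.
\end{equation}
Indeed, $\Omega[1]$ is non-degenerate by Corollary \ref{Z}, so it equals $\sum_j\eta_{2j-1}\eta_{2j}$ in a suitable basis. Both sides of (\ref{wick}) are multilinear and alternating. On an increasing list of basis vectors both equal $1$ if the list is a union of pairs $\eta_{2j-1},\eta_{2j}$, and $0$ otherwise.

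For $x$ in the closure of $H_r$ and $z\in H_c$, put
\begin{equation}\label{b}
b(x)=\int_{H_r}\sgn(y-x)\,a(y)\,dy+e_*,\qquad b(z)=g(z)\,a(\bar z).
\end{equation}
Let $\epsilon(\phi,\psi)=\sgn(\phi-\psi)$ if both arguments are real, and $\epsilon(\phi,\psi)=0$ otherwise.

\begin{proposition}\label{pf}
We have $\rho_n(\phi_1,\dots,\phi_n)=\Pf[K(\phi_j,\phi_k)]_{j,k=1,\dots,n}$, where
\[
K(\phi,\psi)=\begin{bmatrix}\langle a(\phi)a(\psi)\rangle&\langle a(\phi)b(\psi)\rangle\\
\langle b(\phi)a(\psi)\rangle&\langle b(\phi)b(\psi)\rangle+\epsilon(\phi,\psi)\end{bmatrix}.
\]
\end{proposition}

\noindent\textit{Proof:} Separating the terms linear and quadratic in $f$ gives
\[
\Omega[1+f]-\Omega[1]=\int_Hf(\phi)a(\phi)b(\phi)\,d\phi-\frac12\iint_{H^2}\epsilon(\phi,\psi)f(\phi)f(\psi)a(\phi)a(\psi)\,d\phi\,d\psi .
\]
Insert this in (\ref{Zbr}) and compare with (\ref{defrho}). With $a_j=a(\phi_j)$, $b_j=b(\phi_j)$ and $\epsilon_{jk}=\epsilon(\phi_j,\phi_k)$, we obtain
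\begin{equation}\label{match}
\rho_n=\sum_{\mathcal M}\Big\langle\prod_{\{j,k\}\in\mathcal M}(-\epsilon_{jk}a_ja_k)\prod_{l\text{ unmatched}}a_lb_l\Big\rangle ,
\end{equation}
where $\mathcal M$ runs over the partial matchings of $\{1,\dots,n\}$.

Now expand the stated Pfaffian as a signed sum over pairings of the symbols $a_1,b_1,\dots,a_n,b_n$. Collect the terms in which the summand $\epsilon_{jk}$ is chosen for precisely the pairs $b_j,b_k$ with $\{j,k\}\in\mathcal M$. The blocks $a_lb_l$ commute, and $a_jb_ja_kb_k=-(b_jb_k)a_ja_k$. So by (\ref{wick}), applied to the remaining symbols, these terms add up to the term $\mathcal M$ of (\ref{match}).\hfill$\Box$

\subsection{Kernel element evaluations}

\begin{proposition}\label{kernel}
For $x,y\in H_r$ and all complex $\phi,\psi$,
\[
\langle b(x)b(y)\rangle=2\int_0^{y-x}S(s)\,ds,\qquad
\langle a(\phi)b(y)\rangle=S(y-\phi),\qquad
\langle a(\phi)a(\psi)\rangle=D(\psi-\phi).
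\]
\end{proposition}

\noindent\textit{Proof:} Let $-\pi/2\le x<y\le\pi/2$. Take $u=-1$ on the interval $(x,y)$ and $u=1$ on the rest of $H$. We compute $Z_N[u]$ in two ways.

First, let $\nu_1,\nu_2,\nu_3$ be the integrals of $a$ over the three successive intervals into which $x,y$ cut $H_r$, with $e_*$ added to $\nu_3$. Then $b(x)=\nu_3-\nu_1+\nu_2$ and $b(y)=\nu_3-\nu_1-\nu_2$, so
\[
\Omega[u]-\Omega[1]=-2(\nu_1\nu_2+\nu_2\nu_3)=-b(x)b(y).
\]
The square of this element is zero, and (\ref{Zbr}) gives $Z_N[u]=1-\langle b(x)b(y)\rangle$.

Second, let $G(\phi)=B\cos\phi-A\sin\phi$. On $H_r$ the determinant of $G$ changes sign precisely at the real points $\phi_j$. Hence
\[
Z_N[u]=\E\big[\sgn\det G(x)\,\sgn\det G(y)\big].
\]
Both matrices are standard Gaussian, and corresponding entries have correlation $\cos(y-x)$. Let $h_\alpha$ be the orthonormal products of Hermite polynomials in the $N^2$ entries, with total degree $|\alpha|$. They form a basis of the Gaussian $L^2$ space, and satisfy
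\[
\E[h_\alpha(G(x))h_\beta(G(y))]=\delta_{\alpha\beta}\cos^{|\alpha|}(y-x)
\]
(see e.g.\ \cite[Ch.~11]{OD}). Writing $\sgn\det=\sum_\alpha\gamma_\alpha h_\alpha$, so that $\sum_\alpha\gamma_\alpha^2=1$, we conclude that
\begin{equation}\label{sigma}
1-\langle b(x)b(y)\rangle=\sigma(y-x),\qquad\sigma(t):=\sum_\alpha\gamma_\alpha^2\cos^{|\alpha|}t .
\end{equation}
If $|\alpha|<N$, some row of the matrix does not appear in $h_\alpha$. Reversing the sign of that row shows that $\gamma_\alpha=0$. Therefore
\begin{equation}\label{order}
|\sigma(t)|\le|\cos t|^N .
\end{equation}

Now put $y=\pi/2$ and $x=\pi/2-t$ in (\ref{sigma}), where $0<t<\pi$. Since $b'=-2a$ on the real interval,
\[
\sigma'(t)=-2\langle a(\pi/2-t)\,b(\pi/2)\rangle .
\]
By (\ref{a}) this is a linear combination of the functions $\cos^{j}t\,\sin^{N-1-j}t$, $0\le j\le N-1$. The function with index $j$ vanishes at $\pi/2$ to order exactly $j$, while (\ref{order}) says that $\sigma'$ vanishes there to order at least $N-1$. Thus $\sigma'(t)=-2c\cos^{N-1}t$ for a constant $c$. From $\sigma(0)=1$ and $\sigma(\pi/2)=0$ we get $2c\int_0^{\pi/2}\cos^{N-1}t\,dt=1$, that is, $c=c_N$.

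This proves the first formula for $x<y$, and by antisymmetry for all $x,y$. Differentiating it in $x$, and then in $y$, gives the other two for real arguments. They extend to complex $\phi,\psi$ because $a$, $S$ and $D$ are entire.\hfill$\Box$

\medskip
\noindent\textit{Proof of Theorem \ref{main}:} Substitute Proposition \ref{kernel} in Proposition \ref{pf}. For each complex point $z_l$, use $b(z_l)=g(z_l)a(\bar z_l)$ and take the factor $g(z_l)$ out of the corresponding row and column. As $S$ is even, the blocks that remain are (\ref{K}).\hfill$\Box$

\medskip
The proof is now complete. The last two subsections relate it to the formulas of \cite{FM}.

\subsection{Fractional linear transformation}\label{disk}

The variable used in \cite{FM} is $w=e^{2i\phi}$, so that $\lambda=(w-1)/(i(w+1))$. Real eigenvalues become points $e^{i\theta}$ with $\theta=2x$, and complex ones become points of the unit disk, with $\sinh(2\im z)=(|w|^{-1}-|w|)/2$. Rotating the pair $(A,B)$ preserves its law and translates $\phi$. So Theorem \ref{main} holds with $H_r$ replaced by any interval of length $\pi$ and $H_c$ by the strip above it, in particular for $0<\theta<2\pi$.

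We have $d\theta=2\,dx$ and $d^2w=4|w|^2d^2z$. To absorb these Jacobians and the factors $g$ in the Pfaffian, multiply the first row and column of each real point by $\frac12$, and both rows and columns of each complex point by $\gamma(w)=\sqrt{g(z)}/(2|w|)$. The upper right entries of the four types of block become
\begin{align*}
S_{r,r}&=\tfrac12S(y-x),& S_{r,c}&=\tfrac12\gamma(w)D(\bar z-x),\\
S_{c,r}&=\gamma(w)S(x-z),& S_{c,c}&=\gamma(w)\gamma(w')D(\bar z'-z).
\end{align*}
Since $J(0)=\pi c_N/N$, these are the four expressions given for both parities in \cite[Proposition 4.3]{FM}.

To recover the unsummed form, expand $\cos^{N-1}t$ by the binomial theorem. This gives
\[
\frac14D(t)=-\frac i2\,\frac{\sqrt\pi\,c_N}{N}\sum_j\frac{e^{i(N-1-2j)t}-e^{-i(N-1-2j)t}}{r_{j/2}},\qquad
r_{j/2}=\frac{2^{N+1}\sqrt\pi}{N(N-1-2j)\binom{N-1}{j}},
\]
where $j$ takes one value from each pair $\{j,N-1-j\}$ of distinct integers in $[0,N-1]$. The $r_{j/2}$ are the skew norms of \cite{FM}, and $\sqrt\pi c_N/N$ is the squared modulus of their weight $\tau$ on the circle. So this is the sum that defines $D$ in their Theorems 4.1 and 4.2. Their other entries are formed from it by the operations in (\ref{b}). The additional terms for odd $N$ correspond to the brackets containing $e_*$.\footnote{In making the comparison, the lower limit of the integral in $\tau$ is to be read in absolute value, and the additional terms for odd $N$ are to be normalised as in \cite[Proposition 4.3]{FM}. The factors $-\frac12$ and $2$ in (\ref{SDI}) agree with the definitions in \cite[Theorem 4.1]{FM}, although they are absent from the relations displayed before that proposition.}

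\subsection{Number of real eigenvalues}

The product formulas of \cite{FM} for the probability $p_{N,k}$ of exactly $k$ real eigenvalues also follow, in a single form for both parities.

\begin{corollary}
For every $N\ge1$,
\[
\sum_kp_{N,k}\,\xi^k=\xi^{N\bmod2}\prod_{0\le j<(N-1)/2}\Big(1+(\xi^2-1)\,\frac{E_N}{2^{N-1}}\binom{N-1}{j}\Big).
\]
\end{corollary}

\noindent\textit{Proof:} Take $u=\xi$ on $H_r$ and $u=1$ on $H_c$. For odd $N$, the coefficient $[e^{\Omega[u]}]$ is linear in $\nu[u]e_*$. So for both parities the left side equals $\xi^{N\bmod2}\langle e^{(\xi^2-1)\omega_r}\rangle$, where $\omega_r=\iint_{x<y}a(x)a(y)\,dx\,dy$. Write $a(\phi)=\sum_me^{im\phi}\chi_m$ and $S(t)=\sum_m\hat S_me^{imt}$, with $m=N-1,N-3,\dots,1-N$. Integration gives
\[
\omega_r=\sum_{m>0}\frac{2\pi i}{m}\,\chi_{-m}\chi_m ,
\]
apart from terms containing $\chi_0$ when $N$ is odd. By Proposition \ref{kernel}, $\langle\chi_{m'}\chi_m\rangle=-\frac12im\hat S_m\,\delta_{m+m',0}$. By (\ref{wick}) the terms containing $\chi_0$ therefore contribute nothing, and
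\[
\langle e^{(\xi^2-1)\omega_r}\rangle=\prod_{m>0}\big(1+(\xi^2-1)\pi\hat S_m\big).
\]
Finally, $\pi\hat S_{N-1-2j}=2^{1-N}\binom{N-1}{j}E_N$.\hfill$\Box$

\medskip
For example, $p_{2,2}=\pi/4$, $p_{3,3}=1/2$, $p_{4,4}=27\pi^2/1024$ and $p_{5,5}=1/9$, in agreement with \cite[Table 1]{FM}.

\end{document}
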